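# Modulus of non-differentiability of Legendre paths and character paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized partial sums of the Legendre symbol and of Dirichlet characters are known to converge in law to Fourier series with random multiplicative coefficients. In this article, we determine the local regularity of these limits at every point. We prove that their smallest oscillation on an interval of length $h$ is almost surely of order $\sqrt{h/\log(1/h)}$, as for Brownian motion. In particular, they are nowhere differentiable and have Hölder exponent $1/2$ everywhere. We also show that the limiting Legendre path has a graph of Hausdorff dimension $3/2$, and we apply the main result to the flattest stretches of character sums.

## 1. Introduction

The statistical behaviour of character sums has been studied since the work of Davenport and Erdős [7] and of Montgomery and Vaughan [18] (see also [3]). More recently, attention has turned to the whole path drawn by the partial sums. Functional limit theorems have been obtained by Kowalski and Sawin [16] for Kloosterman sums, Hussain [13] for Dirichlet characters, Hussain and Lamzouri [14] for the Legendre symbol, and Dell and Milićević [8] for Gauss sums. Each limit is a random Fourier series. For characters, up to normalization and an additive constant, it is one of

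$$\sum_{n\ge1}X_n\frac{\sin(2\pi nt)}{n}\qquad\text{and}\qquad\sum_{n\ge1}X_n\frac{\cos(2\pi nt)}{n},\tag{1.1}$$

where $X$ is a random completely multiplicative function.

Two examples show that the size of the coefficients says little about the regularity of such a series. If all the $X_n$ are equal to $1$, the first series is the affine function $\pi(\frac12-t)$ on $(0,1)$. If they are independent standard Gaussian variables, it is a rescaled Brownian bridge on $[0,\frac12]$. Its roughness is then described by the theorem of Csörgő and Révész [6]: a Brownian motion $B$ satisfies almost surely

$$\inf_{0\le t\le1-h}\ \sup_{0\le u\le h}|B_{t+u}-B_t|\sim\frac{\pi}{\sqrt8}\sqrt{\frac{h}{\log(1/h)}}\qquad(h\to0).$$

The Kloosterman series has independent coefficients, and its nowhere differentiability is deduced in [16] from Kahane's theory [15]. This theory does not apply to (1.1). These series are known to be continuous [13, 14], and upper bounds on exponential sums give Hölder continuity and upper bounds on dimensions [5]. To our knowledge, it has remained open whether they have points of differentiability.

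The closest results concern the polynomials $\sum_{n\le N}X_ne^{2\pi int}$. They include the distribution at a typical point [2], central limit theorems at fixed points satisfying a Diophantine condition [19], and bounds on the maximum [2, 10]. None of them excludes exceptional points at which the path is smooth. Moreover, the behaviour depends on the point: at $t=0$, Harper [11] proved that the Steinhaus sums are typically of smaller order than $\sqrt N$.

We settle this question in Theorem 4.1, which shows that the Csörgő–Révész theorem holds for (1.1) up to constants. The Hölder exponents at all points follow in Corollary 5.1. Theorem 5.2 gives the dimension of the graph, and Corollary 6.1 transfers the main result to the Legendre symbol.

The lower bound follows the usual scheme of a small ball estimate on each interval of a grid (see [6], and [1] for multifractional Brownian motion). As in [10, 11], we obtain independence by conditioning on the small primes. The main point is to match the conditional variance with the number of intervals to be controlled. There are $O(Q^2)$ intervals close to rationals of denominator about $Q$. On each of them, the large primes carry a fraction at least $c\log Q/\log(1/h)$ of the variance, which is just enough. Near rationals with very small denominators, we use products of two primes instead.

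Section 2 recalls the model and the classical estimates that we need. The conditional variance is studied in Section 3, and the main theorem is proved in Section 4. Sections 5 and 6 deal respectively with sample path properties and with character sums. Four auxiliary lemmas are proved in Appendix A.

## 2. Preliminaries: random multiplicative Fourier series

The letters $p$ and $\ell$ always denote primes. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbf Z$. The positive constants $c,C$, and those implied by $\ll$, are absolute unless otherwise stated.

Let $(X_p)$ be independent variables, either all uniform on $\{-1,1\}$ (the *Rademacher case*) or all uniform on the unit circle (the *Steinhaus case*). Extend them by $X_{mn}=X_mX_n$. Fix $\varphi\in\mathbf R$ and set

$$F_M(t)=\sum_{n\le M}X_n\frac{\cos(2\pi nt+\varphi)}{n}.$$

The choices $\varphi=-\pi/2$ and $\varphi=0$ correspond to (1.1). We denote by $[f]_\alpha$ the $\alpha$-Hölder seminorm of $f$, and put $\operatorname{osc}(f,I)=\sup_{u,v\in I}|f(u)-f(v)|$.

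The following upper bounds are standard. We prove them in Appendix A.

**Lemma 2.1.** *The variables $F_M(t)$ converge in $L^2(\mathbb P)$, uniformly in $t$. The limit $F$ has a $1$-periodic version such that $[F]_\alpha<\infty$ for all $\alpha\in(0,\frac12)$. Furthermore,*

$$\mathbb E|F(t+u)-F(t)|^2\ll|u|\log(2/|u|)\qquad(0<|u|\le1),\tag{2.1}$$

*and almost surely, for all $M\ge2$,*

$$\sup_t|F(t)-F_M(t)|\le C_\alpha[F]_\alpha M^{-\alpha}\log M.\tag{2.2}$$

We use two results on primes. The first is the prime number theorem, in the form

$$\sum_{p\le x}\log p=x+O(x/\log^3x).$$

The second is Vinogradov's estimate [22, Theorem 3.1]: if $(b,q)=1$ and $|\theta-b/q|\le q^{-2}$, then

$$\Big|\sum_{p\le x}e(p\theta)\log p\Big|\ll\big(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\big)\log^4x.\tag{2.3}$$

Finally, we need a small ball inequality of the type obtained in [17]. Its proof is also in the appendix.

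**Lemma 2.2.** *Let $(v_p)$ be a finite family of deterministic vectors in $\mathbf C^K$, and let $\sigma>0$. Suppose that*

$$\forall a\in\mathbf C^K;\qquad\sum_p\Big|\sum_{k=1}^Ka_kv_p(k)\Big|^2\ge\sigma^2|a|^2.$$

*Then, for every $b\in\mathbf C^K$,*

$$\mathbb P\Big(\Big|\sum_pX_pv_p+b\Big|\le\tfrac12\sigma\sqrt K\Big)\le Ce^{-c_0K},$$

*where $c_0>0$ is an absolute constant.*

From now on, $A=\max(3,3/c_0)$.

## 3. Conditional variance at an arbitrary point

In this section, we attach to each interval of length $1/H$ a vector of exponential sums which detects the oscillation of $F$. We then bound its conditional covariance from below.

### 3.1. Test functions

Let $H$ be a large integer and $t\in\mathbf R$. Set

$$Q=Q(t)=\min_{q\ge1}\max\big(q,H\|qt\|\big),\qquad L=L(t)=\log\max\big(Q,\log^{30}H\big),$$

$$K=\lceil AL\rceil,\qquad N=5KH.$$

Dirichlet's theorem gives $Q\le\sqrt H$. Hence $K\ll\log H$ and $\log N\sim\log H$.

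Fix a smooth function $w_0:\mathbf R\to[0,1]$, supported in $[\frac72,\frac{11}2]$ and equal to $1$ on $[\frac{15}4,\frac{21}4]$. Let $w$ be its convolution with $K$ copies of the uniform law on $[-\frac1{4K},\frac1{4K}]$. Then $w$ is supported in $[\frac{13}4,\frac{23}4]$, equals $1$ on $[4,5]$, and satisfies $|w'|\ll1$. Its Fourier transform is

$$\widehat w(y)=\int w(x)e(-xy)\,dx=\widehat w_0(y)\left(\frac{\sin(\pi y/2K)}{\pi y/2K}\right)^K.$$

In particular, $|\widehat w|\le|\widehat w_0|$, and $|\widehat w(y)|\le\pi^{-K}|\widehat w_0(y)|$ when $|y|\ge2K$.

Define

$$S(s)=\sum_nX_n\frac{w(n/N)}{n/N}\,e(ns),\qquad \mathbf S=\big(S(t+k/N)\big)_{1\le k\le K}.$$

Since $w$ vanishes on $(-\infty,0]$, Fourier inversion and Lemma 2.1 give, almost surely,

$$\frac{e^{i\varphi}}{2N}S(s)=\int\widehat w(y)\big(F(s+y/N)-F(s)\big)\,dy.\tag{3.1}$$

Let $\mathcal P$ be the set of primes in $(N^{3/4},N]$. An integer $n\le6N$ has at most one prime factor in $\mathcal P$, counted with multiplicity. Therefore

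$$\mathbf S=\sum_{p\in\mathcal P}X_pv_p+b,$$

where the vectors $v_p$ and $b$ depend only on the variables $X_\ell$, $\ell\notin\mathcal P$. The quadratic form appearing in Lemma 2.2 is

$$\mathcal V(a)=\sum_{p\in\mathcal P}|Y_p|^2,\qquad Y_p=\sum_mX_m\,W(mp/N)\,e(mpt),$$

where

$$W(x)=\frac{w(x)}x\sum_{k=1}^Ka_ke(kx).$$

If $|a|=1$, then $|W|\le\sqrt K$ and $|W'|\ll K^{3/2}$. Orthogonality on $[4,5]$ also gives $\int|W|^2\ge\frac1{25}$. By partial summation and the prime number theorem,

$$\sum_p|W(p/y)|^2\log p=y\int|W|^2+O\Big(\frac{K^2y}{\log^3y}\Big)\ge\frac y{30},\tag{3.2}$$

provided that $K^2/\log^3y$ is small enough.

### 3.2. Lower bound for the variance

**Proposition 3.1.** *For all large $H$ and every $t\in\mathbf R$, with probability at least $1-e^{-3L}$,*

$$\forall a\in\mathbf C^K;\qquad\mathcal V(a)\ge c\,\frac{NL}{\log N}\,|a|^2.$$

*Proof.* We may assume that $|a|=1$. There are two cases.

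**1. Suppose that $Q>\log^{30}H$.** We show that the bound holds for every realization of $X$. Let $R=Q^{1/20}$, so that $R\le N^{1/4}$. We have

$$\mathcal V(a)\log N\ge\sum_{N/R<p\le N}|Y_p|^2\log p.$$

Expand the squares as sums over $m,m'\le6R$. The diagonal terms are non-negative. When $6\le m\le3R$, the function $x\mapsto W(mx/N)$ is supported in $(N/R,N]$. By (3.2) with $y=N/m$, the diagonal thus contributes at least

$$\sum_{6\le m\le3R}\frac N{30m}\ge cNL.$$

Now let $d=|m-m'|\ge1$. By Dirichlet's theorem, there are coprime integers $b,q$ with $1\le q\le2H/Q$ and $|qdt-b|<Q/(2H)$. The definition of $Q$ forces $qd\ge Q$, so that

$$Q^{19/20}/6\le q\le2N/Q.$$

Since $Q\le\sqrt N$, estimate (2.3) yields

$$\max_{x\le N}\Big|\sum_{p\le x}e(pdt)\log p\Big|\ll NQ^{-2/5}\log^4N.$$

The supremum and the total variation of $x\mapsto W(mx/N)\overline{W(m'x/N)}$ are $O(K^2)$. By partial summation, the off-diagonal terms contribute in total

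$$\ll R^2K^2NQ^{-2/5}\log^4N\ll NQ^{-3/10}\log^6N=o(N).$$

This proves the first case.

**2. Suppose that $Q\le\log^{30}H$.** Now $K\asymp L\asymp\log\log N$. We first fix $a$. Let $i_0=\lceil\sqrt{\log N}\rceil$. For $i_0<i\le\frac14\log N$, let $\mathcal P_i$ be the set of primes in $(2^{-i}N,\frac982^{-i}N]$. These sets are disjoint and contained in $\mathcal P$. Put

$$M_i=\tfrac{23}4\,2^i,\qquad\mathcal G_i=\sigma(X_\ell:\ell\le M_i).$$

If $p\in\mathcal P_i$, only integers $m\in(M_{i-1},M_i]$ contribute to $Y_p$, because $\frac{13}4\cdot\frac89>\frac{23}8$. For a composite $m$ in this interval, $X_m$ is $\mathcal G_{i-1}$-measurable. Hence

$$(Y_p)_{p\in\mathcal P_i}=\xi_i+\eta_i,\qquad\xi_i=\sum_{M_{i-1}<\ell\le M_i}X_\ell\,u_\ell,$$

where $\eta_i$ is $\mathcal G_{i-1}$-measurable and the vectors $u_\ell$ are deterministic. We apply (3.2) with $y=N/p\asymp2^i$, which is allowed since $i\ge\sqrt{\log N}$. This gives

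$$\tau_i:=\mathbb E|\xi_i|^2=\sum_{p\in\mathcal P_i}\sum_\ell|W(\ell p/N)|^2\gg\frac{2^{-i}N}{\log N}\cdot\frac{2^i}i=\frac N{i\log N}.$$

Expanding the fourth power gives $\mathbb E|\xi_i|^4\le3\tau_i^2$. By the Paley–Zygmund inequality, $\mathbb P(|\xi_i|^2\ge\tau_i/2)\ge\frac1{12}$. Moreover, $\xi_i$ is symmetric and independent of $\mathcal G_{i-1}$, and

$$|\xi_i|\le\max\big(|\xi_i+\eta_i|,\,|-\xi_i+\eta_i|\big).$$

The event $E_i=\{|\xi_i+\eta_i|^2\ge\tau_i/2\}\in\mathcal G_i$ therefore satisfies $\mathbb P(E_i\mid\mathcal G_{i-1})\ge\frac1{24}$.

As $\sum_{i>i_0}i^{-2}\le1/i_0$, Azuma's inequality shows that, outside an event of probability at most $e^{-i_0/2}$,

$$\sum_i\frac{\mathbf 1_{E_i}}i\ge\frac1{24}\sum_i\frac1i-1\gg\log\log N.$$

Consequently, outside this event,

$$\mathcal V(a)\gg\frac{N\log\log N}{\log N}.\tag{3.3}$$

It remains to make the bound uniform in $a$. If $|c_m|\le1$, grouping the integers $m$ by their squarefree part gives

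$$\mathbb E\Big|\sum_{m\le x}c_mX_m\Big|^2\le\sum_{d\le x}\frac xd.$$

Since $\sum_{p\in\mathcal P}1/p\ll1$, it follows that $\mathbb E\sum_p|v_p|^2\ll KN\log N$. Outside an event of probability $O(K\log^{-99}N)$, the seminorm $\sqrt{\mathcal V}$ is thus Lipschitz with constant $\sqrt N\log^{50}N$.

The unit sphere of $\mathbf C^K$ has a net of mesh $\log^{-51}N$ with $\exp(O((\log\log N)^2))$ points. We apply (3.3) to all of them. Moving to the nearest point of the net changes $\sqrt{\mathcal V}$ by at most $\sqrt N/\log N$, which is negligible. For large $H$, the total exceptional probability is smaller than $\log^{-90}H=e^{-3L}$. ∎

## 4. Modulus of non-differentiability

We can now state our main result, which holds in both the Rademacher and the Steinhaus case.

**Theorem 4.1.** *There are absolute constants $0<c<C$ such that, almost surely, for all sufficiently small $h>0$:*

1. *every interval $I$ of length $h$ satisfies*
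$$\operatorname{osc}(F,I)\ge c\sqrt{\frac h{\log(1/h)}}\,;$$
2. *some interval $I\subset[0,1]$ of length $h$ satisfies*
$$\operatorname{osc}(F,I)\le C\sqrt{\frac h{\log(1/h)}}\,.$$

*In particular, almost surely, $F$ has no finite one-sided derivative at any point.*

The two bounds are proved separately. In both parts, $H=2^j$ with $j$ large.

### 4.1. Proof of the lower bound

Fix $t$, keep the notation of Section 3, and set

$$I_t=\Big[t-\frac2{5H},\,t+\frac3{5H}\Big],\qquad t_k=t+\frac kN.$$

Let $\sigma^2=cNL/\log N$ be the bound in Proposition 3.1. We condition on the primes outside $\mathcal P$ and apply Lemma 2.2. Since $c_0K\ge3L$, we obtain, outside an event of probability $O(e^{-3L})$,

$$\max_{1\le k\le K}|S(t_k)|\ge\sigma/2.\tag{4.1}$$

If $|y|\le2K$, then $t_k+y/N\in I_t$. Hence (3.1) implies

$$\frac{|S(t_k)|}{2N}\le\|\widehat w_0\|_{L^1}\operatorname{osc}(F,I_t)+|T_k|,\tag{4.2}$$

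where $T_k$ is the part of the integral over $|y|>2K$. By (2.1) and the triangle inequality,

$$\|F(t_k+y/N)-F(t_k)\|_{L^2(\mathbb P)}\ll(1+|y|)\sqrt{\frac{\log N}N}.$$

Thus $\mathbb E|T_k|^2\ll\pi^{-2K}N^{-1}\log N$. Since $K\ge3L$ and $e^L\ge\log^{30}H$, Chebyshev's inequality gives

$$\mathbb P\Big(\max_k|T_k|>\frac\sigma{8N}\Big)\ll K\pi^{-2K}\log^2N\ll e^{-3L}.$$

The size of $\sigma/N$ does not depend on $t$:

$$\frac\sigma N\asymp\sqrt{\frac L{KH\log H}}\asymp\frac1{\sqrt{H\log H}}.$$

Combining these estimates with (4.1) and (4.2), we get

$$\mathbb P\Big(\operatorname{osc}(F,I_t)<\frac c{\sqrt{H\log H}}\Big)\ll e^{-3L(t)}.\tag{4.3}$$

We now let $t$ range over $\{0,\frac1H,\dots,\frac{H-1}H\}$. If $Q(t)\le x$, then $|t-b/q|\le x/(qH)$ for some $q\le x$ and $0\le b\le q$. The number of such points is at most

$$\sum_{q\le x}(q+1)\Big(\frac{2x}q+1\Big)\ll x^2.$$

Splitting the values of $Q(t)$ into dyadic ranges, we deduce

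$$\sum_te^{-3L(t)}\ll\log^{-30}H.$$

This is summable in $j$. By (4.3), the Borel–Cantelli lemma and periodicity, almost surely for all large $j$, every interval $I_t$ with $t\in H^{-1}\mathbf Z$ has oscillation at least $c/\sqrt{H\log H}$.

These intervals tile the line. If $h/4<1/H\le h/2$, every interval of length $h$ contains one of them. This proves the first assertion.

### 4.2. Proof of the upper bound

We show that the large primes contribute an approximate Brownian motion, which cancels the rest of the series on some interval. We need two lemmas, proved in Appendix A. The first is a variant of the moment estimates of Benatar, Nishry and Rodgers [2]. The second is Lindeberg's replacement principle.

**Lemma 4.2.** *Let $N\ge1$ be an integer, and let $c_n$ be deterministic numbers with $|c_n|\le1$. Then*

$$\mathbb P\Big(\Big\|\sum_{N<n\le2N}c_nX_ne(n\,\cdot)\Big\|_{L^6[0,1]}>2\sqrt N\Big)\ll N^{-1/14}.$$

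**Lemma 4.3.** *Let $(\xi_p)$ be finitely many independent centred vectors in $\mathbf R^d$, the coordinates of $\xi_p$ being bounded by $\beta_p$. Let $\Gamma$ be the covariance matrix of their sum, and let $\xi$ be a centred Gaussian vector with covariance $\Gamma'$. If $G$ is smooth and its partial derivatives of orders two and three are bounded by $\lambda$, then*

$$\Big|\mathbb EG\Big(\sum_p\xi_p\Big)-\mathbb EG(\xi)\Big|\ll\lambda\Big(d^3\sum_p\beta_p^3+\sum_{i,l}|\Gamma_{il}-\Gamma'_{il}|\Big).$$

Set $M=H^{5/4}$, $J=\lfloor j/100\rfloor$ and $D=2^J$. In this part, $\mathcal P$ denotes the set of primes in $(H^{4/5},H^{9/10}]$, and $\mathcal G=\sigma(X_\ell:\ell\notin\mathcal P)$. An integer $n\le M$ has at most one prime factor in $\mathcal P$. Hence

$$F_M=U+V,\qquad U(t)=\sum_{p\in\mathcal P}\frac{X_p}pF_{M/p}(pt),$$

where $V$ and the functions $F_{M/p}$ are $\mathcal G$-measurable. For $x\in\{\frac1D,\frac2D,\dots,1\}$, put

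$$Z_t(x)=\sqrt H\,\big(U(t+x/H)-U(t)\big),\qquad f_t(x)=\sqrt H\,\big(V(t+x/H)-V(t)\big).$$

Finally, let $B$ be a Brownian motion independent of $X$, real in the Rademacher case and complex in the Steinhaus case, with

$$\mathbb E|B_x|^2=\rho x,\qquad\rho=\pi^2\sum_{p\in\mathcal P}\frac1p\longrightarrow\pi^2\log\frac98.$$

**1. Regularity of $V$.** Let $\Omega_j\in\mathcal G$ be the event that

$$\|V(\cdot+u)-V\|_{L^6[0,1]}\le C\sqrt u\qquad\text{for }u=2^{-k}/H,\quad0\le k\le J.\tag{4.4}$$

The Fourier coefficients of $V(\cdot+u)-V$ at $\pm n$ are deterministic multiples of $X_n$, of size $O(\min(u,1/n))$. The terms with $n\le2H^{1/4}$ contribute $O(uH^{1/4})=O(\sqrt u)$.

We apply Lemma 4.2 to each remaining dyadic block, separately for positive and negative frequencies. This requires $O(j^2)$ applications in all. Summing over dyadic $N$, we have $\sum_N\sqrt N\min(u,1/N)\ll\sqrt u$. For a suitable $C$ in (4.4), we thus obtain

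$$\mathbb P(\Omega_j^c)\ll j^2H^{-1/56}.$$

**2. A shifted small ball estimate.** We use the Schauder expansion, as in [20]. For a function $f$ on the grid, extended by $f(0)=0$, set $\beta_{0,0}(f)=f(1)$ and

$$\beta_{k,i}(f)=2^{k/2}\Big(2f\big(\tfrac{2i+1}{2^k}\big)-f\big(\tfrac{2i}{2^k}\big)-f\big(\tfrac{2i+2}{2^k}\big)\Big)$$

for $1\le k\le J$ and $0\le i<2^{k-1}$. Then

$$\max_x|f(x)|\le\sum_k2^{-k/2}\max_i|\beta_{k,i}(f)|.$$

The coefficients of $B$ are independent centred Gaussian variables of variance $\rho$ or $2\rho$. On $\Omega_j$, those of $f_t$ satisfy $\int_0^1|\beta_{k,i}(f_t)|^6dt\ll1$.

Let $\gamma$ be one of these Gaussian variables, and let $\beta$ be a number in the same field, $\mathbf R$ or $\mathbf C$. We have

$$-\log\mathbb P(|\gamma+\beta|\le s)\ll(1+|\beta|^6)\,\psi(s),\qquad\psi(s)=\begin{cases}1+\log(1/s)&\text{if }s\le1,\\ s^{-4}&\text{if }s>1.\end{cases}$$

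Indeed, for $s\le1$, the Gaussian density gives the bound $C(1+|\beta|^2+\log(1/s))$. For $s>1$ and $|\beta|\le s/2$, the Gaussian tail gives $Cs^{-4}$. In the remaining case, we use the bound for $s=1$ and $1+|\beta|^2\ll|\beta|^6s^{-4}$.

Given an integer $k_0\ge0$, let $s_k=2^{k-k_0}$ for $k\le k_0$, and $s_k=2^{(k-k_0)/3}$ for $k>k_0$. Then

$$\sum_k2^{-k/2}s_k\le r:=12\cdot2^{-k_0/2},\qquad\sum_k2^k\psi(s_k)\ll2^{k_0}.$$

If $|\beta_{k,i}(B+f_t)|\le s_k$ for all $k$ and $i$, then $|B+f_t|\le r$ on the grid. By independence of the coefficients and Jensen's inequality, on $\Omega_j$,

$$\int_0^1\mathbb P\Big(\max_x|B_x+f_t(x)|\le r\Bigm|\mathcal G\Big)\,dt\ge\exp(-C_12^{k_0})\tag{4.5}$$

for an absolute constant $C_1$. We choose the largest $k_0$ such that $C_12^{k_0}\le\frac1{100}\log H$. Then $r\asymp(\log H)^{-1/2}$, and the right-hand side of (4.5) is at least $H^{-1/100}$.

**3. Conditional covariances.** We have $Z_t(x)=\sum_{p\in\mathcal P}X_pz_p(t,x)$, where

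$$z_p(t,x)=\frac{\sqrt H}p\big(F_{M/p}(pt+px/H)-F_{M/p}(pt)\big).$$

These functions are bounded by $\beta_p=C\sqrt H\,p^{-1}\log H$, and

$$\sum_p\beta_p^3\ll H^{-1/10}\log^3H,\qquad\sum_p\beta_p^4\ll H^{-2/5}\log^4H.$$

Recall that $\sum_{m\ge1}(1-\cos2\pi my)/m^2=\pi^2y(1-y)$ for $y\in[0,1]$. With Parseval's identity, this gives

$$\int_0^1z_p(t,x)\overline{z_p(t,x')}\,dt=\frac{\pi^2}p(x\wedge x')+O\Big(\frac1H+\frac H{pM}\Big).$$

The non-zero frequencies of $t\mapsto z_p(t,x)\overline{z_p(t,x')}$ have the form $pk$ with $0<|k|\le2H^{9/20}$. Since $2H^{9/20}<\min\mathcal P$, these sets of frequencies are disjoint for distinct $p$. After their means are subtracted, the functions are therefore orthogonal, and

$$\Big\|\sum_pz_p(t,x)\overline{z_p(t,x')}-\rho\,(x\wedge x')\Big\|_{L^2(dt)}\ll H^{-1/10}+\Big(\sum_p\beta_p^4\Big)^{1/2}\ll H^{-1/10}.\tag{4.6}$$

The same orthogonality on $[0,1]^2$ yields

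$$\Big\|\sum_pz_p(s,x)\overline{z_p(t,x')}\Big\|_{L^2(ds\,dt)}\ll H^{-1/10}.\tag{4.7}$$

These sums determine the conditional covariance of $(Z_s,Z_t)$ as a real vector. Indeed, all the terms are real in the Rademacher case, and $\mathbb EX_p^2=0$ in the Steinhaus case.

**4. Second moment.** Fix a smooth function $\theta:\mathbf C\to[0,1]$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Set

$$G(f)=\prod_x\theta\big(f(x)/r\big),\qquad\Phi_t=G(Z_t+f_t),\qquad\phi_t=\mathbb E[G(B+f_t)\mid\mathcal G].$$

The partial derivatives of $G$ of order at most three are $O(r^{-3})$.

Conditionally on $\mathcal G$, we use Lemma 4.3 to compare $Z_t$ with $B$, and $(Z_s,Z_t)$ with two independent copies of $B$. The dimension is at most $4D\le4H^{1/100}$. By (4.6) and (4.7),

$$\int\big|\mathbb E[\Phi_t\mid\mathcal G]-\phi_t\big|\,dt+\iint\big|\mathbb E[\Phi_s\Phi_t\mid\mathcal G]-\phi_s\phi_t\big|\,ds\,dt\ll r^{-3}D^3H^{-1/10}\log^3H\ll H^{-1/20}.$$

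It follows that

$$\mathbb E\Big[\Big(\int_0^1(\Phi_t-\phi_t)\,dt\Big)^2\Bigm|\mathcal G\Big]\ll H^{-1/20}.$$

On $\Omega_j$, inequality (4.5) gives $\int_0^1\phi_t\,dt\ge H^{-1/100}$. Hence

$$\mathbb P\Big(\int_0^1\Phi_t\,dt<\tfrac12H^{-1/100}\Big)\ll\mathbb P(\Omega_j^c)+H^{-1/20+1/50},$$

which is summable in $j$. Since $0\le\Phi_t\le1$, almost surely for all large $j$ there is $t\in[0,1-1/H]$ with $\Phi_t>0$. For this $t$ and every point $x$ of the grid,

$$|F_M(t+x/H)-F_M(t)|\le2r/\sqrt H.$$

We conclude with Lemma 2.1, taking $\alpha=0.499$. Both $\sup|F-F_M|$ and the oscillation of $F$ on intervals of length $1/(HD)$ are almost surely $O(H^{-0.503})$, with a random constant. Therefore, for large $j$,

$$\operatorname{osc}(F,[t,t+1/H])\le\frac{5r}{\sqrt H}\ll\frac1{\sqrt{H\log H}}.$$

Given $h$, we choose $H$ with $1/(2H)<h\le1/H$ and take $I=[t,t+h]$. ∎

**Remark 4.4.** The proof does not identify the constant in the modulus. It also uses the randomness of the $X_p$ in an essential way, and does not apply to the deterministic Möbius and Liouville series considered in [5].

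## 5. Hölder exponents and dimension of the graph

Since the lower bound in Theorem 4.1 holds on every interval, it determines the local regularity at all points simultaneously. We express this with the pseudo 2-microlocal frontier of [1, 12]. In the range where it is positive, $\Sigma_{F,t}(s')$ is the supremum of the $\sigma\ge0$ such that, for some $C$ and all $u,v$ near $t$,

$$|F(u)-F(v)|\le C|u-v|^\sigma\big(|u-t|+|v-t|\big)^{-s'}.\tag{5.1}$$

**Corollary 5.1.** *Almost surely, for all $t\in\mathbf R$,*

$$\forall s'>-\tfrac12;\qquad\Sigma_{F,t}(s')=\big(\tfrac12+s'\big)\wedge\tfrac12,$$

*and the pointwise and local Hölder exponents of $F$ at $t$ are equal to $\frac12$.*

*Proof.* If $0\le\sigma<(\frac12+s')\wedge\frac12$, choose $\alpha<\frac12$ larger than $\sigma$ and $\sigma-s'$. Then $[F]_\alpha<\infty$ implies (5.1).

Conversely, suppose that (5.1) holds. Theorem 4.1, applied to $[t+h,t+2h]$, gives $\sigma-s'\le\frac12$. Applied to intervals shrinking to a fixed point near $t$ and different from $t$, it gives $\sigma\le\frac12$.

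Finally, both exponents are at least $\frac12$ by Lemma 2.1, and at most $\frac12$ by Theorem 4.1 applied to $[t,t+h]$. ∎

In the Rademacher case, the same estimates show that the graph has box dimension $\frac32$. The Hausdorff dimension requires another argument.

**Theorem 5.2.** *In the Rademacher case, the graph of $F$ over $[0,1]$ almost surely has Hausdorff dimension $\frac32$.*

*Proof.* The upper bound follows from Hölder continuity. For the lower bound, fix $\alpha\in(\frac14,\frac12)$, $\Lambda>0$ and an irrational $t\in(0,1)$. Let $E=\{[F]_\alpha\le\Lambda\}$. Constants may now depend on $\alpha$, $\Lambda$ and $t$.

For small $u\ne0$, put $N=1/|u|$ and $M=N^2$. We have

$$F_M(t+u)-F_M(t)=\sum_{N<p\le2N}\frac{X_pd_p}p+b,\qquad d_p=F_{M/p}(pt+pu)-F_{M/p}(pt).$$

Here $b$ and the $d_p$ depend only on the primes outside $(N,2N]$.

By Vinogradov's equidistribution theorem, the sequence $(pt)_p$ is equidistributed modulo $1$. Together with the prime number theorem, this shows that the points $(pt,pu)$, $N<p\le2N$, become equidistributed in $(\mathbf R/\mathbf Z)^2$ as $u\to0$. On $E$, the function $F$ belongs to a fixed compact set of continuous functions. Using (2.2), we see that the average of $d_p^2$ converges, uniformly on $E$, to

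$$\iint\big(F(x+y)-F(x)\big)^2dx\,dy=\frac{\pi^2}6>1.$$

The $d_p$ are uniformly bounded on $E$. So for small $u$, the event $E$ is contained in the event that $|d_p|\ge1$ for at least $cN/\log N$ primes. The latter event is independent of $(X_p)_{N<p\le2N}$.

Erdős' theorem [9] states that a Rademacher sum with $n$ real coefficients of modulus at least $\delta$ falls in a given open interval of length $2\delta$ with probability $O(n^{-1/2})$. We apply it conditionally, with $\delta=1/(2N)$, and use (2.2) again. For $|u|\le h$ and $h$ small, this gives

$$\mathbb P\big(E,\ |F(t+u)-F(t)|\le h\big)\ll\big(h+N^{-2\alpha}\log N\big)\sqrt{N\log N}\ll h^{2\alpha}|u|^{-1/2}\log^2\frac1{|u|}.$$

Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $s\mapsto(s,F(s))$, and let $\mathcal B(t,h)$ be the disc of radius $h$ centred at $(t,F(t))$. Integrating in $u$, we obtain

$$\mathbb E\big[\mathbf 1_E\,\mu(\mathcal B(t,h))\big]\ll h^{2\alpha+1/2}\log^2(1/h).$$

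By Markov's inequality and the Borel–Cantelli lemma along dyadic $h$, the lower local dimension of $\mu$ at $(t,F(t))$ is at least $2\alpha+\frac12$, almost surely on $E$. We let $\Lambda\to\infty$ and $\alpha\to\frac12$. Fubini's theorem then shows that almost surely this local dimension is at least $\frac32$ at $\mu$-almost every point. The mass distribution principle completes the proof. ∎

## 6. Application to character sums

For an odd prime $p$ and $\delta\in(0,1)$, let

$$\Delta_p(\delta)=\min_{0\le x\le(1-\delta)p}\ \ \max_{x\le y\le z\le x+\delta p}\ \Big|\sum_{y<n\le z}\Big(\frac np\Big)\Big|.$$

This quantity is the discrepancy between residues and non-residues on the best balanced interval of length $\delta p$.

**Corollary 6.1.** *There are absolute constants $0<c<C$ with the following property. For every $\varepsilon>0$, every sufficiently small $\delta>0$ and all $T\ge T_0(\delta,\varepsilon)$, a proportion at least $1-\varepsilon$ of the primes $p\in[T,2T]$ satisfy*

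$$c\sqrt{\frac{\delta p}{\log(1/\delta)}}\le\Delta_p(\delta)\le C\sqrt{\frac{\delta p}{\log(1/\delta)}}.$$

*Proof.* Let $\Pi_p$ be the piecewise linear function on $[0,1]$ with

$$\Pi_p(k/p)=p^{-1/2}\sum_{n\le k}\Big(\frac np\Big).$$

By [14, Theorem 1.1], if $p$ is uniform among the primes in $[T,2T]$, then $\Pi_p$ converges in law in $C[0,1]$ as $T\to\infty$. The limit is the equal mixture of the laws of $\pi^{-1}(F-F(0))$ for $\varphi=-\pi/2$ and $\varphi=\pi$, in the Rademacher case.

The functional

$$m_\delta(f)=\inf_{0\le t\le1-\delta}\operatorname{osc}(f,[t,t+\delta])$$

is continuous on $C[0,1]$, and $\Delta_p(\delta)=\sqrt p\,m_\delta(\Pi_p)+O(1)$. After adjusting the constants, Theorem 4.1 shows that under the limit law, $m_\delta\sqrt{\log(1/\delta)/\delta}$ belongs to the open interval $(2c,C/2)$ with probability tending to $1$ as $\delta\to0$. The portmanteau theorem gives the result. ∎

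**Remark 6.2.** Hussain's limit theorem [13] and the Steinhaus case of Theorem 4.1 give the same statement for a proportion $1-\varepsilon$ of the characters modulo a large prime. The limit in [13] contains an additional factor of modulus one, which does not affect oscillations.

## Appendix A. Proofs of technical results

### A.1. Moment estimates

*Proof of Lemma 2.1.* Let $(\varepsilon_p)$ be independent random signs, independent of $X$ and extended completely multiplicatively. Below, $d$ is squarefree and $\nu(d)$ is its number of prime factors. Bonami's inequality [4] states that, for $q\ge2$,

$$\Big\|\sum_db_d\varepsilon_d\Big\|_{L^q}^2\le\sum_d(q-1)^{\nu(d)}|b_d|^2.$$

Since $(\varepsilon_nX_n)$ has the same law as $(X_n)$, conditioning on $X$ gives

$$\Big\|\sum_nc_nX_n\Big\|_{L^q}^2\le\sum_d(q-1)^{\nu(d)}\Big(\sum_{k\ge1}|c_{dk^2}|\Big)^2.\tag{A.1}$$

For every $\eta>0$, we have $(q-1)^{\nu(d)}\ll_{q,\eta}d^\eta$. Applying (A.1) with $|c_n|\le n^{-1}\mathbf 1_{n>M}$, we see that $F_M(t)$ converges in every $L^q$, uniformly in $t$.

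For an increment of length $u\in(0,1]$, we have $|c_n|\ll\min(u,1/n)$, and so

$$\sum_k|c_{dk^2}|\ll\min\big(\sqrt{u/d},\,1/d\big).$$

For $q=2$, this gives (2.1). For general $q$, it gives $\|F(t+u)-F(t)\|_{L^q}^2\ll_{q,\eta}u^{1-\eta}$, and Kolmogorov's criterion provides the Hölder version.

The $F_M$ are almost surely the Fourier partial sums of this version. Thus (2.2) is the classical bound for the partial sums of a Hölder function [23, Chapter II, §10]. ∎

*Proof of Lemma 4.2.* The sixth power of the norm is a sum over the solutions of

$$n_1+n_2+n_3=n_4+n_5+n_6.\tag{A.2}$$

Call a solution diagonal if one side is a permutation of the other. Diagonal solutions contribute at most $6N^3$. Let $\Xi$ be the contribution of the others. By Chebyshev's inequality, it suffices to prove that $\mathbb E|\Xi|^2\ll N^{6-1/14}$.

In both cases, $\mathbb E|\Xi|^2$ is at most the number of $12$-tuples in $(N,2N]$ whose product is a square and whose first six entries form a non-diagonal solution of (A.2).

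Cancel equal entries on opposite sides of (A.2) for as long as possible. This removes $k\le2$ pairs, which can be chosen in $O(N^k)$ ways. The remaining $12-2k$ integers still have a square product. For each prime, pair up the entries in which it has odd exponent. This gives the standard parametrization

$$n_i=a_i^2\prod_{l\ne i}y_{il},\qquad y_{il}=y_{li},$$

by positive integers, where $i$ and $l$ range over the remaining indices.

Restrict each variable $a_i$, $y_{il}$ to a dyadic interval. There are $O(\log^{78}(2N))$ boxes. The product of all the variables is $(\prod n_i)^{1/2}$, so a box containing a solution has $O(N^{6-k})$ points.

Choose an entry $n_i$ which remains in (A.2). One of the variables in its factorization, say $z$, ranges over an interval of length $\gg N^{1/13}$. Fix all the other variables. If $z=a_i$, equation (A.2) becomes $\lambda z^2+\lambda'=0$ with $\lambda\ne0$. If $z=y_{il}$, it becomes $\lambda z+\lambda'=0$, where $\lambda z$ equals $\pm n_i$ or $\pm n_i\pm n_l$. Here too $\lambda\ne0$, because no cancelling pair remains.

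In each case, at most one value of $z$ is possible. The total count is therefore $O(N^{6-1/13}\log^{78}(2N))$, as required. ∎

### A.2. Sums of independent vectors

*Proof of Lemma 2.2.* The matrix $\Gamma=\sum_pv_pv_p^*$ satisfies $\Gamma\ge\sigma^2\mathrm{Id}$. The function

$$f(x)=\Big|\Gamma^{-1/2}\Big(\sum_px_pv_p+b\Big)\Big|$$

is convex and $1$-Lipschitz, and $\mathbb Ef(X)^2\ge K$.

Talagrand's inequality [21, Theorem 2.1.13] states that a convex $1$-Lipschitz function of independent complex variables bounded by $1$ deviates from its median by more than $s$ with probability at most $Ce^{-cs^2}$. The median of $f(X)$ is thus at least $\sqrt K-C$, and

$$\mathbb P\big(f(X)\le\tfrac12\sqrt K\big)\le Ce^{-c_0K}.$$

The lemma follows, since $|\sum_pX_pv_p+b|\ge\sigma f(X)$. ∎

*Proof of Lemma 4.3.* Replace the $\xi_p$, one at a time, by independent centred Gaussian vectors with the same covariances. By Taylor's formula, each replacement changes the expectation by $O(\lambda d^3\beta_p^3)$.

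The resulting sum $\xi'$ is Gaussian with covariance $\Gamma$, and may be taken independent of $\xi$. Gaussian integration by parts gives

$$\frac d{ds}\,\mathbb EG\big(\sqrt s\,\xi'+\sqrt{1-s}\,\xi\big)=\frac12\sum_{i,l}(\Gamma_{il}-\Gamma'_{il})\,\mathbb E\,\partial_i\partial_lG\big(\sqrt s\,\xi'+\sqrt{1-s}\,\xi\big).$$

It remains to integrate over $s\in[0,1]$. ∎
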